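# The exact $L^p$-spectral bound of Feynman–Kac semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Green-tight Feynman–Kac perturbation of a symmetric Markov process, the $L^p$-spectral bounds are known to satisfy $\min\{\lambda_2,0\}\le\lambda_p\le\lambda_2$. We prove the exact formula $\lambda_p=\min\{\lambda_2,\Sigma_p\}$ for every $p\in[1,\infty]$, where $\Sigma_p$ depends only on the unperturbed process. This gives a necessary and sufficient condition for $L^p$-independence without assuming conservativeness. The formula persists in the presence of a background potential with no tightness, and we characterize the perturbations for which it does. We also prove a converse to Sturm's theorem: under exponential volume growth, some bounded potential has $\lambda_p<\lambda_2=0$ for all $p\ne2$.

## 1. Introduction

### 1.1 Setting

Let $E$ be a Lusin space and $m$ a $\sigma$-finite Borel measure with full support. Let $X$ be an $m$-symmetric Borel standard process with lifetime $\zeta$, semigroup $P_t$, resolvent $G_\alpha$ and Lévy system $(N,H)$. As in [C2], we assume that $P_t(x,dy)=p_t(x,y)m(dy)$ for all $x\in E$ and $t>0$. We do not assume that $X$ is irreducible, transient, conservative or Feller.

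We use the terminology of [CF]. The symbol $\|\cdot\|_p$ denotes both the norm of $L^p=L^p(E;m)$ and the operator norm on $L^p$, and $p'$ is the conjugate exponent. Put
$$N[f](dx)=\Big(\int_E f(x,y)N(x,dy)\Big)\mu_H(dx).$$

Let $\mathbf K_\infty$ be the set of positive measures in the Green-tight class $\mathbf K_\infty(X^{(1)})$ of [C1, C2]. Thus a smooth measure $\nu$ belongs to $\mathbf K_\infty$ if $G_1\nu$ is bounded and, for each $\varepsilon>0$, there are $\delta>0$ and a Borel set $K$ with $\nu(K)<\infty$ such that
$$\|G_1(1_{K^c\cup B}\,\nu)\|_\infty<\varepsilon\qquad\text{whenever } B\subset K,\ \nu(B)<\delta .$$

For an additive functional $A$, put
$$T^A_tf(x)=\mathbb E_x[e^{A_t}f(X_t);\,t<\zeta],\qquad \lambda_p(A)=-\lim_{t\to\infty}\frac1t\log\|T_t^A\|_p .$$
We identify a bounded function $V$ with the functional $\int_0^tV(X_s)ds$. The functionals studied in the literature have the form
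$$C_t=N^u_t+A^\mu_t+\sum_{0<s\le t}F(X_{s-},X_s).\tag{1}$$
Here $\mu$ is a signed smooth measure, and $F$ is symmetric and vanishes on the diagonal and off $E\times E$. The term $N^u$ is the zero-energy part in Fukushima's decomposition $u(X_t)-u(X_0)=M^u_t+N^u_t$ of a function $u$ in the extended Dirichlet space. The Revuz measure of $\langle M^u\rangle$ is denoted by $\mu_{\langle u\rangle}$.

### 1.2 Known results

Takeda [T], Takeda–Tawara [TT], Tawara [Ta] and De Leva–Kim–Kuwae [DKK] studied $\lambda_p(C)$ by large deviations under Feller hypotheses. Chen removed those hypotheses in [C2] for $u=0$ and in [C3] for bounded $u$. Suppose that $X$ is irreducible and transient, $F$ is bounded, and $\mu_{\langle u\rangle},|\mu|,N[|F|]\in\mathbf K_\infty$. His results are as follows.

* **(K1)** $\lambda_\infty(C)\ge\min\{\lambda_2(C),0\}$. For $u=0$, it suffices that $\mu^+\in\mathbf K_\infty$ and $G_1\mu^-$ be bounded.
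* **(K2)** Equality holds in (K1) if $X$ is conservative.
* **(K3)** $\lambda_p(C)$ is independent of $p$ if $m\in\mathbf K_\infty$, or if $m(E)<\infty$ and some $P_{t_0}:L^2\to L^\infty$ is bounded.

The most general criteria of this kind that we know are due to Chen, Kim and Kuwae [CKK]. They drop irreducibility, weaken the conditions on the measures, and treat certain unbounded $u$.

When $\lambda_2(C)>0$, criteria of this kind do not in general determine $\lambda_p(C)$ for $p\notin\{1,2,\infty\}$. For non-conservative processes they do not determine $\lambda_\infty(C)$ either.

For potentials that are not tight, $L^p$-independence is known under geometric assumptions. Simon [Si] treated $\mathbb R^d$, and Sturm [St] treated manifolds of uniformly subexponential volume growth. Kwaśnicki, Mariano, Panzo and Wang [KMPW] recently treated Lévy processes.

### 1.3 New results

We allow additive functionals to take values in $[-\infty,\infty)$. Such a functional $A$ is *even* if $A_t$ is invariant under time reversal on $[0,t]$, $\mathbb P_m$-a.e. on $\{t<\zeta\}$. The functionals (1) are even; see [CFKZ]. We call $A$ **admissible** if it is even and, for some $\gamma>1$,
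$$\sup_{t\le1}\big\|\mathbb E_\cdot[e^{\gamma A_t};t<\zeta]\big\|_\infty<\infty .\tag{2}$$

For admissible $A$, the operators $T^A_t$ form a symmetric positive semigroup and are bounded on every $L^p$. By duality and interpolation, $\lambda_p(A)=\lambda_{p'}(A)$, and $\lambda_p(A)$ is non-increasing in $p\in[2,\infty]$.

Let $I_B$ denote multiplication by $1_B$. For $q\in[2,\infty]$, define the *tail norm* and the *threshold* by
$$\tau_q(S)=\sup_{B_n\downarrow\emptyset}\ \lim_{n\to\infty}\|SI_{B_n}\|_q,\qquad \Sigma_q(A)=\Sigma_{q'}(A)=-\lim_{t\to\infty}\frac1t\log\tau_q(T^A_t).$$
The supremum is over decreasing sequences of Borel sets with empty intersection. We show in Section 2 that the limit in $t$ exists. Write $\Sigma_p=\Sigma_p(0)\in[0,\infty]$. This number depends only on $X$ and $p$.

**Theorem 1 (exact formula).** *Let $C$ be given by (1), with $u$ bounded and $F$ bounded above.*

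*(a) If $\mu_{\langle u\rangle},\,|\mu|,\,N[|F|\wedge1]\in\mathbf K_\infty$, then*
$$\boxed{\ \lambda_p(C)=\min\{\lambda_2(C),\Sigma_p\}\quad\text{for all }p\in[1,\infty].\ }$$
*More generally, for every admissible $A$, the functional $A+C$ is admissible and*
$$\lambda_p(A+C)=\min\{\lambda_2(A+C),\Sigma_p(A)\}.\tag{3}$$

*(b) If only $\mu_{\langle u\rangle},\,\mu^+,\,N[F^+\wedge1]\in\mathbf K_\infty$, then the same statements hold with $\ge$ in place of $=$.*

Since $\Sigma_p\ge0$, part (b) contains (K1), with no condition on $\mu^-$ or $F^-$.

Theorem 1 follows from a more general result. Call an additive functional $C$ **negligible** if, for every $\varepsilon>0$,
$$\lim_{t\to\infty}\frac1t\log\ \sup_{B_n\downarrow\emptyset}\ \lim_{n\to\infty}\big\|\mathbb P_\cdot(|C_t|>\varepsilon t,\ X_t\in B_n)\big\|_\infty=-\infty .\tag{4}$$
Call it *negligible from above* if (4) holds with $C_t$ in place of $|C_t|$.

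**Theorem 2 (general formula and optimal class).** *Let $A$ be admissible and $p\in[1,\infty]$.*

*(a) $\lambda_p(A)=\min\{\lambda_2(A),\Sigma_p(A)\}$.*

*(b) Suppose that $A+C$ is admissible. If $C$ is negligible from above, then $\Sigma_p(A+C)\ge\Sigma_p(A)$. If $C$ is negligible, then equality holds, and hence so does (3).*

*(c) Suppose that $C$ is real-valued and that $\theta C$ is admissible for every $\theta\in\mathbb R$. Then (3) holds with $p=\infty$, for all multiples $\theta C$ and all admissible $A$, if and only if $C$ is negligible.*

The next theorem describes the threshold. By Lemma 9 below, there are Borel sets $L_n$ increasing to a set of full $m$-measure such that $1_{L_n}m\in\mathbf K_\infty$.

**Theorem 3.** *Let $A$ be admissible and $p\in[1,\infty]$.*

*(a) For any such sets $L_n$, the Persson-type formula $\Sigma_p(A)=\lim_n\lambda_p(A-n1_{L_n})$ holds.*

*(b) The essential spectral radius of $T^A_1$ on $L^p$ is $e^{-\Sigma_p(A)}$. For real $\lambda<\Sigma_p(A)$, the $L^2$-spectral projection $\Pi$ of $T_1^A$ for $[e^{-\lambda},\infty)$ has finite rank. Its range lies in $L^p\cap L^{p'}$, and*
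$$\|T_t^A(I-\Pi)\|_p=o(e^{-\lambda t})\qquad(t\to\infty).$$

**Corollary 4.** *(a) For $C$ as in Theorem 1(a), $\lambda_p(C)$ is independent of $p$ if and only if $\lambda_2(C)\le\Sigma_\infty$. This holds for all such $C$ if and only if $\Sigma_\infty=\Sigma_2$.*

*(b) Let $X$ be conservative. Then $\Sigma_\infty>0$ if and only if $m(E)<\infty$ and $P_t$ converges in $L^\infty$-operator norm to an orthogonal projection of finite rank.*

*(c) If $\Sigma_\infty=\infty$, then $\lambda_p(A)$ is independent of $p$ for every admissible $A$. Either hypothesis in (K3) implies $\Sigma_\infty=\infty$.*

A transient conservative process has $m(E)=\infty$, so (b) and Theorem 1 give (K2). Part (c) gives (K3) with no tightness assumption on the perturbation.

Our last theorem concerns what happens to (K1) without tightness.

**Theorem 5.** *Let $X$ be irreducible. Suppose there are a graph $\Gamma$ with distance $d_\Gamma$, disjoint Borel sets $(Q_v)_{v\in\Gamma}$ with $m_v:=m(Q_v)\in(0,\infty)$, and constants $a,c>0$ such that:*

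* **(G1)** *$p_s(x,y)\ge c/m_w$ whenever $s\in[1,2]$, $x\in Q_v$, $y\in Q_w$ and $d_\Gamma(v,w)\le1$;*
* **(G2)** *for infinitely many $n$ there is $o\in\Gamma$ with $\sum_{d_\Gamma(o,v)\le n}m_v\ge e^{an}m_o$.*

*Then there are a bounded Borel function $V$ and $\kappa>0$ such that*
$$\lambda_2(V)=0,\qquad \lambda_p(V)\le-\kappa(1-2/p)^2\quad\text{for all }p\in[1,\infty].$$

**Corollary 6 (converse to Sturm's theorem).** *Let $X$ be Brownian motion on a complete connected Riemannian manifold with Ricci curvature bounded below. Then $\lambda_p(V)$ is independent of $p$ for every bounded $V$ if and only if*
$$\sup_{x,\ r\ge1}e^{-\varepsilon r}\,\frac{m(B(x,r))}{m(B(x,1))}<\infty\qquad\text{for every }\varepsilon>0.\tag{5}$$

The sufficiency of (5) goes back to [Si, St]. The new statement is its necessity.

The proofs use no gauge theorem, Girsanov transform or large deviation principle. Tail norms of positive operators, and their relation to the essential spectral radius, come from de Pagter–Schep [PS] and Wu [W]. The first assertion of Theorem 3(b) is a result of that type, and we prove it for completeness.

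## 2. Proof of Theorem 2

By duality we may fix $p\in[1,2]$ and put $q=p'$. Write $T_t=T^A_t$. By symmetry, $\|T_tI_B\|_q=\|I_BT_t\|_p$. The norm of a positive operator can be computed on non-negative functions.

**Lemma 7.** *If $\delta>\tau_q(T_t)$, there is $g=b1_K$ with $b>0$ and $m(K)<\infty$ such that*
$$\big\|(T_tf-\|f\|_p\,g)^+\big\|_p\le\delta\|f\|_p\qquad\text{for all }0\le f\in L^p.\tag{6}$$

*Proof.* Take sets $K_n\uparrow E$ of finite measure. Suppose that (6) fails for every $g_n=2^n1_{K_n}$. Then there are $f_n\ge0$ with $\|f_n\|_p=1$ and $\|1_{D_n}T_tf_n\|_p>\delta$, where $D_n=\{T_tf_n>g_n\}$. We have
$$D_n\subset K_n^c\cup\{T_tf_n>2^n\},\qquad m(T_tf_n>2^n)\le2^{-np}\|T_t\|_p^p .$$
By the Borel–Cantelli lemma, the sets $B_n=\bigcup_{k\ge n}D_k$ decrease to a null set, which we remove. Since $\|I_{B_n}T_t\|_p>\delta$ for all $n$, we get $\tau_q(T_t)\ge\delta$, a contradiction. ∎

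It follows from (6) that, for every positive operator $S$ on $L^p$,
$$\|ST_t\|_p\le\|Sg\|_p+\delta\|S\|_p .\tag{7}$$
Take $S=I_{B_n}T_s$ and let $n\to\infty$. This gives $\tau_q(T_{s+t})\le\tau_q(T_s)\tau_q(T_t)$. Since $\tau_q(T_t)$ is locally bounded in $t$, the limit defining $\Sigma_p(A)$ exists and equals $\sup_{t>0}\big(-t^{-1}\log\tau_q(T_t)\big)$.

**Proof of (a).** We know that $\lambda_p(A)\le\lambda_2(A)$. Also $\lambda_p(A)\le\Sigma_p(A)$, because $\tau_q(T_t)\le\|T_t\|_p$.

Let $\lambda<\min\{\lambda_2(A),\Sigma_p(A)\}$. Fix $t$ so large that $T=T_t$ and $\delta=e^{-\lambda t}$ satisfy $\tau_q(T)<\delta$ and $\|T\|_2\le\delta$. Take $g=b1_K$ from Lemma 7 and put $a_n=\|T^ng\|_p$.

Since $g$ vanishes off $K$, (6) gives $\|1_{K^c}T^ng\|_p\le\delta a_{n-1}$. Hölder's inequality gives
$$\|1_KT^ng\|_p\le m(K)^{1/p-1/2}\,\delta^n\|g\|_2=\delta^na_0 .$$
Hence $a_n\le\delta^na_0+\delta a_{n-1}$, and so $a_n\le(n+1)\delta^na_0$. Now (7) with $S=T^n$ gives
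$$\|T^{n+1}\|_p\le(n+1)\delta^na_0+\delta\|T^n\|_p .$$
Therefore $\|T^n\|_p=O(n^2\delta^n)$, which gives $\lambda_p(A)\ge\lambda$. ∎

**Proof of (b).** Let $A'$ be admissible, with exponent $\gamma$ in (2). Let $\Omega_t$ be events for which (4) holds with $\Omega_t$ in place of $\{|C_t|>\varepsilon t\}$. Put
$$D_tf(x)=\mathbb E_x[e^{A'_t}f(X_t);\,\Omega_t,\ t<\zeta].$$
By (2), the Markov property and Hölder's inequality, there is a constant $b$ such that
$$\|D_tI_B\|_\infty\le be^{bt}\,\|\mathbb P_\cdot(\Omega_t,\,X_t\in B)\|_\infty^{1-1/\gamma},\qquad \|D_tI_B\|_1\le\|T_t^{A'}\|_1\le be^{bt}.$$
Interpolating between these bounds, we obtain
$$t^{-1}\log\tau_q(D_t)\to-\infty .\tag{8}$$

Suppose that $C$ is negligible from above. With $A'=A+C$ and $\Omega_t=\{C_t>\varepsilon t\}$, we have
$$T_t^{A+C}\le e^{\varepsilon t}T^A_t+D_t .$$
The tail norm is monotone and subadditive on positive operators. So (8) gives $\Sigma_p(A+C)\ge\Sigma_p(A)-\varepsilon$ for every $\varepsilon>0$.

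If $C$ is negligible, we can also take $A'=A$ and $\Omega_t=\{C_t<-\varepsilon t\}$. Then $T^A_t\le e^{\varepsilon t}T_t^{A+C}+D_t$, which gives the reverse inequality. Formula (3) follows by applying (a) to $A+C$. ∎

**Proof of (c).** By Hölder's inequality, $A+\theta C$ is admissible whenever $A$ is. Multiples of a negligible functional are negligible, so (b) gives the "if" part.

Conversely, apply (3) to the perturbation $\theta C$ with $A=-\theta C$. This gives
$$0\le\lambda_\infty(0)\le\Sigma_\infty(-\theta C)\qquad\text{for every }\theta\in\mathbb R .$$
For $\theta>0$,
$$\mathbb P_\cdot(|C_t|>\varepsilon t,\ X_t\in B)\le e^{-\theta\varepsilon t}\big(T_t^{\theta C}1_B+T_t^{-\theta C}1_B\big).$$
So the upper limit in (4) is at most $-\theta\varepsilon$. Let $\theta\to\infty$. ∎

## 3. Green-tight perturbations and the proof of Theorem 1

**Lemma 8.** *Let $\nu\in\mathbf K_\infty$.*

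*(i) If $g_n\ge0$ are uniformly bounded and $g_n\to0$ pointwise, then $\|G_1(g_n\nu)\|_\infty\to0$.*

*(ii) $\|\mathbb E_\cdot A^\nu_a\|_\infty\to0$ as $a\downarrow0$, and $\|G_\alpha\nu\|_\infty\to0$ as $\alpha\to\infty$.*

*(iii) If $t>0$ and $B_n\downarrow\emptyset$, then $\|\mathbb E_\cdot[A^\nu_t;\,X_t\in B_n]\|_\infty\to0$.*

*Proof.* (i) We may assume $g_n\le1$. Given $\varepsilon$, take $K$ and $\delta$ from the definition of $\mathbf K_\infty$. For large $n$ we have $\nu(K\cap\{g_n>\varepsilon\})<\delta$. Then $\|G_1(g_n\nu)\|_\infty\le\varepsilon\|G_1\nu\|_\infty+\varepsilon$.

(ii) This is known [C1], but the proof is short. For $a\le1$, the functions $k_a=\mathbb E_\cdot A_a^\nu$ are uniformly bounded, and they decrease to $0$ as $a\downarrow0$. By the Markov property,
$$k_a^2\le\mathbb E_\cdot[(A^\nu_a)^2]\le2\,\mathbb E_\cdot\int_0^ak_a(X_s)\,dA^\nu_s\le2e^aG_1(k_a\nu).$$
The right side tends to $0$ uniformly by (i). The second claim follows from $\|G_\alpha\nu\|_\infty\le\|k_a\|_\infty/(1-e^{-\alpha a})$.

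(iii) Fix $a\in(0,t)$. For every $x$ and $s\ge a$, symmetry gives
$$P_s1_{B_n}(x)=\int_{B_n}P_{s-a}\big(p_a(x,\cdot)\big)\,dm .$$
This is continuous in $s$, because $(P_s)$ is strongly continuous on $L^1$. It decreases to $0$ as $n\to\infty$. By Dini's theorem,
$$g_n(x):=\sup_{a\le s\le t}P_s1_{B_n}(x)\downarrow0\qquad\text{for every }x.$$
Split $A_t^\nu$ at time $t-a$ and use the Markov property:
$$\mathbb E_x[A_t^\nu;X_t\in B_n]\le\mathbb E_x\int_0^{t-a}P_{t-s}1_{B_n}(X_s)\,dA^\nu_s+\|k_a\|_\infty\le e^tG_1(g_n\nu)(x)+\|k_a\|_\infty .$$
Let $n\to\infty$ using (i), and then $a\downarrow0$ using (ii). ∎

**Lemma 9.** *Let $\nu$ be smooth with $G_1\nu$ bounded. If $\nu(K)<\infty$ and $\eta>0$, there is a compact $L\subset K$ with $\nu(K\setminus L)<\eta$ and $1_L\nu\in\mathbf K_\infty$.*

*Proof.* Let $G_1(x,y)$ be the resolvent kernel. The functions
$$\phi_k(x)=\int_K(G_1(x,y)-k)^+\,\nu(dy)$$
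decrease to $0$ pointwise. By Egorov's theorem and inner regularity, they converge uniformly on a compact $L\subset K$ with $\nu(K\setminus L)<\eta$. For $B\subset L$, the strong Markov property at the entrance time of $L$ gives
$$\|G_1(1_B\nu)\|_\infty\le\sup_LG_1(1_B\nu)\le k\,\nu(B)+\sup_L\phi_k .$$
Choose first $k$ large and then $\nu(B)$ small. ∎

Taking $\nu=m$ and forming finite unions gives the sets $L_n$ used in Theorem 3.

We also need the following form of Khasminskii's lemma. Let $R$ be an increasing additive functional with continuous part $R^c$ and compensator $A^\nu$. If $\beta=\|G_\alpha\nu\|_\infty<1$, then
$$\mathbb E_x\Big[e^{R^c_t}\prod_{s\le t}(1+\Delta R_s)\Big]\le\frac{e^{\alpha t}}{1-\beta}.\tag{9}$$
Indeed, the random variable on the left equals $\sum_{k\ge0}\int_{0<s_1<\dots<s_k\le t}dR_{s_1}\cdots dR_{s_k}$. Insert the factor $e^{\alpha(t-s_k)}\ge1$ and apply the Markov property $k$ times. The $k$th term then has expectation at most $e^{\alpha t}\beta^k$.

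**Proof of Theorem 1.** Conclusions (ii) and (iii) of Lemma 8 pass to finite sums, to constant multiples and to smaller measures.

*Admissibility.* Let $\theta>0$, and take
$$R_t=\theta A_t^{\mu^+}+\sum_{s\le t}\big(e^{\theta F^+(X_{s-},X_s)}-1\big).$$
Since $F^+$ is bounded, the Revuz measure of the compensator of $R$ is at most a constant times $\mu^++N[F^+\wedge1]$. By Lemma 8(ii) and (9), $\exp\big(\theta A_t^{\mu^+}+\theta\sum_{s\le t}F^+\big)$ has bounded expectation, uniformly in $x$ and $t\le1$. For the same reason, so does $\exp(\theta\langle M^u\rangle_t)$.

The jumps of $M^u$ are bounded by $2\|u\|_\infty$. Hence $\exp(-2\theta M^u-b\langle M^u\rangle)$ is a supermartingale for some $b=b(\theta,\|u\|_\infty)$. By the Cauchy–Schwarz inequality,
$$\mathbb E_xe^{\theta N^u_t}\le e^{2\theta\|u\|_\infty}\big(\mathbb E_xe^{b\langle M^u\rangle_t}\big)^{1/2}.$$
By Hölder's inequality, $C$ satisfies (2) for every $\gamma>1$. A further application shows that $A+C$ is admissible whenever $A$ is.

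*Negligibility.* We use Lenglart's stopping argument. Put
$$Y_t=(M_t^u)^2+A_t^{\mu^+}+\sum_{s\le t}(F^+\wedge1)(X_{s-},X_s),\qquad \nu=\mu_{\langle u\rangle}+\mu^++N[F^+\wedge1].$$
Then $Y-A^\nu$ is a martingale. On $\{Y_t<1\}$, every jump up to time $t$ has $F^+<1$, so $C_t\le2\|u\|_\infty+2$.

For $\eta>0$ let $\sigma=t\wedge\inf\{s:A^\nu_s\ge\eta\}$. Since $A^\nu$ is continuous,
$$\mathbb P_x(Y_t\ge1,\ A_t^\nu<\eta)\le\mathbb E_xY_\sigma=\mathbb E_xA^\nu_\sigma\le\eta .$$
Hence, as soon as $\varepsilon t>2\|u\|_\infty+2$,
$$\mathbb P_x(C_t>\varepsilon t,\ X_t\in B_n)\le\eta+\eta^{-1}\mathbb E_x[A^\nu_t;\,X_t\in B_n].$$
By Lemma 8(iii), and since $\eta$ is arbitrary, the left side tends to $0$ in $L^\infty$ when $B_n\downarrow\emptyset$. So $C$ is negligible from above.

Under the hypotheses of (a), the same argument with $|\mu|$ and $|F|$ in place of $\mu^+$ and $F^+$ shows that $C$ is negligible. Both parts now follow from Theorem 2(a) and (b). ∎

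**Remark (semi-tight measures).** The method also covers the larger class $\mathbf K_1(X^{(\alpha)})$ of [C1], for $\alpha>0$. Keep the hypotheses on $u$, and let $\nu=\mu^++N[e^{F^+}-1]$. Assume only that $G_1\nu$ is bounded and that, for one pair $(K,\delta)$ as in Section 1.1, $\|G_\alpha(1_{K^c\cup B}\nu)\|_\infty<1$ whenever $B\subset K$ and $\nu(B)<\delta$.

Take $L$ from Lemma 9 with $\eta=\delta$. Write $N^u+A^{\mu^+}+\sum F^+=U+W$, where $U$ is the part of $A^{\mu^+}+\sum F^+$ accumulated while $X_{s-}\notin L$. By (9), $\|\mathbb E_\cdot e^{\gamma U_t}\|_\infty=O(e^{\alpha t})$ for $\gamma\ge1$ close to $1$. The proof above shows that $W$ is negligible and satisfies (2) for all $\gamma$. Thus $C$ is admissible. For $q=\infty$ the proof of Theorem 2(b) does not use evenness, so $\Sigma_\infty(C)\ge-\alpha$. Hence $\lambda_\infty(C)\ge\min\{\lambda_2(C),-\alpha\}$.

## 4. The threshold

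**Proof of Theorem 3.** By duality we may take $p\in[1,2]$. Put $q=p'$ and $T_t=T^A_t$.

(a) Let $A^n=A-n1_{L_n}$. The sequence $\lambda_p(A^n)$ is non-decreasing, and $\lambda_p(A^n)\le\Sigma_p(A)$ by (3).

Fix $t$ and $\delta>\tau_q(T_t)$, and take $g$ from Lemma 7. On $\{1<\zeta\}$ we have $n\int_0^11_{L_n}(X_s)ds\to\infty$ almost surely. By dominated convergence, $\|T_1^{A^n}g\|_p\to0$. Since $T^{A^n}_{t+1}\le T_1^{A^n}T_t$, inequality (7) gives
$$\limsup_n\|T^{A^n}_{t+1}\|_p\le\delta\|T_1\|_p .$$
By submultiplicativity of the norm,
$$\lim_n\lambda_p(A^n)\ge-\frac1{t+1}\log(\delta\|T_1\|_p).$$
Let $\delta\downarrow\tau_q(T_t)$ and then $t\to\infty$. This proves (a). In particular, $\Sigma_p(A)\le\Sigma_2(A)$.

(b) Work in complex $L^p$. Let $\chi(S)$ be the infimum of those $r$ for which the image of the unit ball under $S$ is covered by finitely many balls of radius $r$. By Nussbaum's theorem [N], the essential spectral radius of $S$ is $\lim_n\chi(S^n)^{1/n}$. Outside the closed disc of this radius, the spectrum consists of isolated eigenvalues of finite algebraic multiplicity. For the first assertion it therefore suffices to prove
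$$\tau_q(T_t)\le\chi(T_t),\qquad \chi(T_{t+1})\le\|T_1\|_p\,\tau_q(T_t).$$

The first inequality holds because $\|1_{B_n}f\|_p\to0$ for each of the finitely many centres $f$.

For the second, take $\delta$ and $g$ as in Lemma 7. If $\|f\|_p\le1$, then $|T_tf|\le T_t|f|$ and (6) give $T_tf=f'+f''$ with $|f'|\le g$ and $\|f''\|_p\le\delta$. So it is enough to show that $T_1\{f':|f'|\le g\}$ is relatively compact. A sequence $f'_n$ with $|f_n'|\le g$ has a subsequence converging weak* in $L^\infty$. For almost every $x$, the kernel $T_1(x,\cdot)$ is a finite measure that is absolutely continuous with respect to $m$. So $T_1f'_n$ converges almost everywhere along the subsequence. It is dominated by $T_1g\in L^p$, so it converges in $L^p$.

For the remaining assertions we use the standard consistency argument. In the domain $\{|z|>e^{-\Sigma_p(A)}\}$, the spectra of $T_1$ on $L^p$ and on $L^2$ are both discrete. The two resolvents agree on $L^p\cap L^2$ for large $|z|$, by the Neumann series. By analytic continuation, they agree at every point of this domain outside the two spectra.

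Choose $r\in(e^{-\Sigma_p(A)},e^{-\lambda})$ so that neither spectrum meets $\{r\le|z|<e^{-\lambda}\}$, and integrate the resolvents over $|z|=r$. This shows that $\Pi$ agrees on $L^p\cap L^2$ with the $L^p$ Riesz projection for $\{|z|\ge e^{-\lambda}\}$. Both projections have finite rank, and $\|T_n(I-\Pi)\|_p=O(r^n)$, which gives the stated decay.

By density, the range of $\Pi$ equals $\Pi(L^p\cap L^2)$, so it lies in $L^p$. For $\phi$ in this range, the functional $f\mapsto\int f\phi\,dm=\int(\Pi f)\phi\,dm$ is bounded in the $L^p$ norm. Hence $\phi\in L^{p'}$. ∎

**Proof of Corollary 4.** (a) The first assertion follows from Theorem 1 and the monotonicity of $\lambda_p$. Theorem 1 with $p=2$ gives $\lambda_2(C)\le\Sigma_2$, and Theorem 3(a) then gives $\sup_C\lambda_2(C)=\Sigma_2$. This proves the second assertion.

(b) If $\Sigma_\infty>0$, apply Theorem 3(b) with $A=0$, $\lambda=0$ and $p=\infty$. Here $P_t\Pi=\Pi$, so $\|P_t-\Pi\|_\infty\to0$. Conservativeness gives $1=\Pi1\in L^1$, so $m(E)<\infty$.

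Conversely, suppose that $m(E)<\infty$ and $P_t\to\Pi$ as stated. The range of $\Pi$ is spanned by finitely many bounded functions, so $\tau_\infty(\Pi)=0$. Then $\tau_\infty(P_t)\le\|P_t-\Pi\|_\infty<1$ for large $t$, and so $\Sigma_\infty>0$.

(c) The probability in (4) is at most $P_t1_{B_n}$. So if $\Sigma_\infty=\infty$, every additive functional is negligible, and Theorem 2 applies.

If $m\in\mathbf K_\infty$, Lemma 8(iii) with $\nu=m$ gives $\tau_\infty(P_t)=0$. Under the other hypothesis of (K3), $\|P_{t_0}1_B\|_\infty\le\text{const}\cdot m(B)^{1/2}$ and $m(E)<\infty$, so $\tau_\infty(P_{t_0})=0$. ∎

### Examples

In the first two examples, $C$ is any functional as in Theorem 1(a).

**1. Hyperbolic space.** Let $X$ have generator $-(-\Delta)^{\alpha/2}$ on $\mathbb H^d$, where $0<\alpha\le2$ and $d\ge2$. By Herz's theorem [H], convolution with a non-negative radial kernel has $L^p$ norm equal to its spherical transform at the eigenvalue $(d-1)^2/(pp')$ of $-\Delta$. Hence $\lambda_p(0)=\big((d-1)^2/(pp')\big)^{\alpha/2}$.

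An isometry can move any compact set off any other. So $\|P_tI_{K^c}\|_q=\|P_t\|_q$ for compact $K$, and therefore $\Sigma_p=\lambda_p(0)$. Theorem 1 gives
$$\lambda_p(C)=\min\Big\{\lambda_2(C),\ \Big(\frac{(d-1)^2}{pp'}\Big)^{\alpha/2}\Big\}.$$
If $0<\lambda_2(C)<((d-1)/2)^\alpha$, then $\lambda_p(C)=\lambda_2(C)$ exactly on a non-degenerate compact subinterval of $(1,\infty)$.

**2. Conservative processes with any threshold.** Let $m$ be the standard Gaussian measure on $\mathbb R$, and let $O_t$ be the Ornstein–Uhlenbeck semigroup with generator $f''-xf'$. Let the process also jump, at rate $r\ge0$, to an independent point with law $m$. Then
$$P_tf=e^{-rt}O_tf+(1-e^{-rt})\int f\,dm .$$
Since $\|O_t1_{\{|x|>n\}}\|_\infty=1$, we have $\tau_\infty(P_t)=e^{-rt}$. Hypercontractivity gives $\tau_q(P_t)=0$ for $q<\infty$. Hence
$$\lambda_\infty(C)=\min\{\lambda_2(C),r\},\qquad \lambda_p(C)=\lambda_2(C)\quad(1<p<\infty).$$
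By Theorem 3(a), $\lambda_2(C)$ can be arbitrarily large. So (K2) does not extend to all recurrent processes.

**3. Boundedness of $u$ cannot simply be deleted from Theorem 1.** Take $r=0$ in Example 2 and $u(x)=-\frac12\log(1+x^2)$. Then
$$N^u_t=t-\int_0^t\frac{2\,ds}{(1+X_s^2)^2}.$$
Here $wm\in\mathbf K_\infty$ for every bounded $w\ge0$ vanishing at infinity, because the resolvent kernel is locally bounded. In particular $\mu_{\langle u\rangle}=2(u')^2m\in\mathbf K_\infty$.

Formula (3) with $A_t=t$ gives $\lambda_\infty(N^u)=\min\{\lambda_2(N^u),-1\}$. On the other hand $\lambda_2(N^u)>-1$, because the $L^2$ spectrum is discrete and the potential is everywhere less than $1$. So $\lambda_\infty(N^u)=-1<\min\{\lambda_2(N^u),\Sigma_\infty\}$.

## 5. Exponential growth

**Proof of Theorem 5.** By (G1), every vertex has degree at most $1/c$, so balls in $\Gamma$ are finite. Put
$$c_1=ce^{-2},\qquad c_2=c\,c_1^2/e,\qquad \kappa=\min\{1/2,\ a^2c_2/300\}.$$
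We find $V$ by a Baire category argument.

*Step 1: a complete space of potentials.* Let $\mathcal H$ be the set of non-zero finite sums $f=\sum_vf(v)1_{Q_v}$ with $f(v)\ge0$. For $f\in\mathcal H$ put $h=G_1f$. This function is bounded and satisfies $\|h\|_2\le\|f\|_2$. It is positive almost everywhere, by irreducibility. By (G1),
$$h\ge c_1f(v)\ \text{ on }Q_w\qquad\text{whenever }d_\Gamma(v,w)\le1.\tag{10}$$
So $V_f=f/h-1$, with the convention $0/0=0$, takes values in $[-1,1/c_1]$.

Since $V_fh=f-h$, the process $h(X_t)+\int_0^t(V_fh)(X_s)ds$ is a martingale. Integration by parts shows that $e^{\int_0^tV_f(X_s)ds}h(X_t)$ is a martingale too. Thus $S=T_1^{V_f}$ satisfies $Sh=h$. The Cauchy–Schwarz inequality gives $(Sg)^2\le h\,S(g^2/h)$. Integrating and using symmetry, we get $\|S\|_2\le1$.

Fix a probability measure $\pi$ equivalent to $m$, and let $\mathcal V$ be the closure of $\{V_f:f\in\mathcal H\}$ in $L^1(\pi)$. All elements of $\mathcal V$ take values in $[-1,1/c_1]$. By absolute continuity and Fatou's lemma, $V\mapsto\|T^V_t\|_q$ is lower semicontinuous on $\mathcal V$. In particular, $\lambda_2(V)\ge0$ for all $V\in\mathcal V$.

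Fix $q\in(2,\infty)$ and $k\in\mathbb N$, and put $\theta=1-2/q$ and $\varepsilon=\kappa\theta^2$. The set
$$\mathcal V_{q,k}=\{V\in\mathcal V:\ \|T^V_j\|_q\le ke^{\varepsilon j}\text{ for all integers }j\ge0\}$$
is closed. We claim that it has empty interior. Suppose not. Then it has an interior point $V_{f_0}$ with $f_0\in\mathcal H$. Scaling $f_0$ does not change $V_{f_0}$, so we may assume $\|f_0\|_2=1$.

*Step 2: a perturbation along random geodesics.* Take $n$ and $o$ as in (G2). Let $\Lambda$ be the ball of radius $n$ about $o$, and let $m_\Lambda=\sum_{v\in\Lambda}m_v$. Fix a geodesic from $o$ to each vertex of $\Lambda$. Choose a random vertex $\xi\in\Lambda$, equal to $v$ with probability $m_v/m_\Lambda$, and write $\mathsf E$ for expectation over $\xi$.

Let $\rho(v)$ be the probability that the geodesic to $\xi$ visits $v$. Then $\rho(o)=1$, $\rho>0$ on $\Lambda$, and $\sum_v\rho(v)\le n+1$. Define $f_n\in\mathcal H$ by
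$$f_n(v)=\Big(\frac{\rho(v)}{n\,m_v}\Big)^{1/2}.$$
We have $\|f_n\|_2^2\le2$, and $f_n\to0$ pointwise as $n\to\infty$ through the values in (G2). Hence $f_n\to0$ weakly in $L^2$. The non-negative functions $G_1f_n$ then tend to $0$ weakly, and therefore in $\pi$-measure. It follows that $V_{f_0+f_n}\to V_{f_0}$ in $L^1(\pi)$.

So for large $n$, the function $f=f_0+f_n$ satisfies $V_f\in\mathcal V_{q,k}$. Let $h=G_1f$ and $S=T_1^{V_f}$, and note that $\|h\|_2\le3$.

*Step 3: an energy bound.* Put
$$U=\sum_{j\ge0}e^{-2\varepsilon j}S^j(h^{2/q}),\qquad \psi=\log(U/h).$$
Then
$$U\ge h^{2/q},\qquad SU\le e^{2\varepsilon}U,\qquad \|U\|_q\le\frac{3k}{1-e^{-\varepsilon}}.\tag{11}$$
The measure $J(dx,dy)=h(x)h(y)S(x,dy)m(dx)$ is symmetric and has total mass $\|h\|_2^2\le9$. By (11),
$$\int e^{\psi(y)-\psi(x)}\,dJ=\int h^2\,\frac{SU}{U}\,dm\le e^{2\varepsilon}\|h\|_2^2 .$$
By symmetry of $J$, we may replace the exponential on the left by $\cosh$. Since $s^2\le2(\cosh s-1)$ and $2\varepsilon\le1$, we obtain
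$$\int(\psi(y)-\psi(x))^2\,dJ\le18(e^{2\varepsilon}-1)\le72\varepsilon .\tag{12}$$

For $v\in\Lambda$, the function $h$ is bounded above and away from zero on $Q_v$. By (11), $\psi$ is therefore integrable on $Q_v$. Let $\bar\psi(v)$ be its mean there.

Let $v,w\in\Lambda$ be adjacent. By (10), (G1) and the inequality $S\ge e^{-1}P_1$,
$$J\ \ge\ c_2\,\frac{\rho(v)}{n}\,\frac{m\otimes m}{m_vm_w}\qquad\text{on }Q_v\times Q_w .$$
Sum over ordered pairs of adjacent vertices of $\Lambda$. Jensen's inequality and (12) give
$$\sum_{(v,w)}\rho(v)\big(\bar\psi(w)-\bar\psi(v)\big)^2\le72\,\varepsilon n/c_2 .$$
The random geodesic has at most $n$ steps, and it makes the step $(v,w)$ with probability at most $\rho(v)$. By the Cauchy–Schwarz inequality,
$$\mathsf E\,\bar\psi(\xi)-\bar\psi(o)\le n\sqrt{72\varepsilon/c_2}\le\sqrt{0.24}\;\theta an .\tag{13}$$

*Step 4: volume growth contradicts (13).* By (11), $\psi\ge-\frac\theta2\log h^2$. The number $\mathsf E\bar\psi(\xi)$ is the mean of $\psi$ over $\bigcup_{v\in\Lambda}Q_v$. So Jensen's inequality gives
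$$\mathsf E\,\bar\psi(\xi)\ge\frac\theta2\log\frac{m_\Lambda}{9}.$$
On $Q_o$, (10) gives $h\ge c_1(nm_o)^{-1/2}$. By Jensen's inequality again,
$$\bar\psi(o)\le\frac1q\log\frac{\|U\|_q^q}{m_o}+\log\frac{\sqrt{nm_o}}{c_1}=\frac\theta2\log m_o+\log\frac{\|U\|_q\sqrt n}{c_1}.$$
Combining these bounds with (G2) and (11), we find
$$\mathsf E\,\bar\psi(\xi)-\bar\psi(o)\ge\tfrac12\theta an-O(\log n).$$
Since $\sqrt{0.24}<1/2$, this contradicts (13) for large $n$. So $\mathcal V_{q,k}$ has empty interior.

*Step 5: conclusion.* By Baire's theorem, some $V\in\mathcal V$ lies outside $\mathcal V_{q,k}$ for all rational $q>2$ and all $k$. Thus $\lambda_q(V)\le-\kappa(1-2/q)^2$ for rational $q>2$.

Since $\lambda_q(V)$ is non-increasing in $q$, approximation from below extends this to all $q\in(2,\infty]$. Duality extends it to $[1,2)$. Finally, $0\le\lambda_2(V)<\infty$. Adding the constant $\lambda_2(V)$ to $V$ lowers every $\lambda_p$ by that constant, which gives the theorem. ∎

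**Proof of Corollary 6.** We use the Bishop–Gromov inequality and the Li–Yau heat kernel bounds [LY]. They give local volume doubling and the following standard estimates, uniformly in $x$ and $y$:

* $p_s(x,y)\asymp1/m(B(y,1))$ for $s\in[1,2]$ and $d(x,y)\le5$;
* for each $\ell$ there is $R\ge1$ with $\mathbb P_x(d(x,X_t)\ge Rt)\le e^{-\ell t}$ for all $t\ge1$.

Suppose that (5) fails for some $\varepsilon$. Let $\Gamma$ be a maximal $1$-separated set, and join distinct points $v,w$ when $d(v,w)\le3$. Partition the manifold into Borel sets with $B(v,1/2)\subset Q_v\subset B(v,1)$. The first estimate and local doubling give (G1).

If $x\in Q_o$, then $B(x,r)$ is covered by the sets $Q_v$ with $d_\Gamma(o,v)\le\lceil r\rceil$. Along a sequence on which the expression in (5) diverges, local doubling forces $r\to\infty$. So (G2) holds with $a=\varepsilon/2$, and Theorem 5 gives a bounded potential for which $\lambda_p$ depends on $p$.

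For the converse we recall Simon's argument. Let $V$ be bounded and $t\ge1$. Split according to whether $X_t\in B(x,Rt)$, and use $\|p_1(x,\cdot)\|_2^2=p_2(x,x)$. This gives
$$T^V_t1(x)\le e^{\|V\|_\infty}\,\|T^V_{t-1}\|_2\,\big(p_2(x,x)\,m(B(x,Rt))\big)^{1/2}+e^{(\|V\|_\infty-\ell)t}.$$
Under (5), the first term is at most $e^{-\lambda_2(V)t+o(t)}$, uniformly in $x$. Taking $\ell$ large gives $\lambda_\infty(V)\ge\lambda_2(V)$. ∎
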